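\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\Hess}{\mathcal{H}ess(\mathsf{S},h)}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\JJ}{\mathbb{J}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SK}{SK}

\begin{document}

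\title[A short proof of the upper-triangular linear relations]{A short proof of the upper-triangular linear relations on multiplicities in the dot action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018, Harada and Precup showed that the multiplicities of the tabloid representations in the cohomology of a regular semisimple Hessenberg variety solve an explicit unitriangular system of linear equations. Their argument rests on the Brosnan--Chow theorem and on the Betti numbers of singular Hessenberg varieties. We give a short proof which needs neither. It counts the alternating vectors of a Young subgroup, one coset at a time, directly from the congruences used to define the dot action. Apart from this definition, the only geometric input is the classical formula for the Betti numbers of the smooth variety. The same count yields the inductive formula for the multiplicities indexed by partitions with the largest possible number of parts.
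\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The cohomology of a \textit{regular semisimple Hessenberg variety} $\Hess$ carries a representation of the symmetric group $\Symm_n$, known as Tymoczko's \textit{dot action} \cite{Tym08}. Shareshian and Wachs \cite{SW} conjectured that this representation is described by the proper colorings of a graph. Their conjecture, proved by Brosnan and Chow \cite{BC} and by Guay-Paquet \cite{GP16}, turned the \textit{Stanley--Stembridge conjecture} into a question about the integers $c_{\mu,i}$ in the expansion
\begin{equation}\label{eq:decomp}
H^{2i}(\Hess)=\sum_{\mu\vdash n}c_{\mu,i}\,M^\mu
\end{equation}
in the basis of tabloid representations. Hikita \cite{Hik} has since proved the Stanley--Stembridge conjecture, and a proof of its graded form is given in the preprint \cite{OAI}. Neither result is used below.

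Our subject is the theorem of Harada and Precup \cite{HP} which determines the $c_{\mu,i}$. It provides one linear relation for each set of simple roots, and asserts that a certain square subsystem is unitriangular. Their proof starts from the vectors fixed by a Young subgroup. Brosnan and Chow, using monodromy and the local invariant cycle theorem, identified this space with the cohomology of a regular, usually singular, Hessenberg variety, and the Betti numbers of that variety come from an affine paving \cite{Pre}. Triangularity is then established in \cite{HP} by an induction which strips columns from a pair of Young diagrams.

We work instead with the vectors on which a Young subgroup acts by the sign character, because these can be counted by hand. An equivariant cohomology class is a polynomial-valued function on $\Symm_n$, and on a coset of the subgroup an alternating function is determined by a single value. We show that each coset contributes at most one alternating vector to ordinary cohomology. The cosets correspond to colorings of a graph, and one divided difference kills the vector when the coloring is not proper. This leads to the following results.

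\begin{itemize}
\item In Theorem~\ref{thm:relations} we prove the linear relations \cite[Theorem 3.2]{HP} for every Hessenberg function, every degree and every set of simple roots. The matrix equations $AX_i=W_i$ of Corollary~\ref{cor:matrix} are a special case.
\item In Theorem~\ref{thm:triangular} we prove that $A$ is unitriangular \cite[Theorem 4.5]{HP}. The proof is a single inequality, and it gives triangularity in the dominance order, which is a stronger statement.
\item In Theorem~\ref{thm:inductive} we obtain the inductive formula \cite[Theorem 6.1]{HP}, first conjectured in \cite{HP19}, by comparing leading coefficients in one variable.
\end{itemize}
The recursions for the entries of $A$ and $W_i$, on which the proofs in \cite{HP} depend, are not needed. For completeness we derive them in Remarks~\ref{rem:A} and~\ref{rem:W}.

We add three comments on earlier work. First, the linear relations are equivalent to the Shareshian--Wachs conjecture. In essence they are the expansion in fundamental quasisymmetric functions given in \cite{SW}. Quoting the solution of that conjecture would therefore only move the difficulty, and we do not quote it; it is reproved along the way, as equation~\eqref{eq:SW}. Besides \cite{BC} and \cite{GP16}, there are proofs which verify the modular law for the dot action \cite{PS,KL,HMS,GP25} and then invoke the characterization theorem of Abreu and Nigro \cite{AN}. We need neither of these two steps.

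Second, the closest antecedent of our argument is that of Guay-Paquet \cite{GP16}. From him we take the ideas of grouping permutations into cosets indexed by colorings, of working with flow-up classes, and of testing against the sign character. He constructs a Hopf algebra of Dyck paths, decomposes equivariant cohomology so as to match both its product and its coproduct, computes the sign component for the whole symmetric group, and concludes by a universal property of quasisymmetric functions. (A coset decomposition in other Lie types is deduced in \cite{LPS} from a generalization of the Brosnan--Chow theorem.) The simplification here is that the piece of cohomology attached to a coset never has to be identified, since its alternating part can be read off at the last permutation of the coset. So the proof of Theorem~\ref{thm:relations} involves no Hopf algebra, no tensor product decomposition, and no Hessenberg function other than $h$.

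Third, the inequality in Section~\ref{sec:triangular} is the familiar one behind the triangularity of Kostka numbers, applied to a ribbon shape; compare \cite{McN}. The coefficient extraction in Section~\ref{sec:inductive} is an elementary form of a coproduct argument. The existence of such an argument is reported in \cite{HP}, citing a communication from Lee, and Hwang has given proofs using noncommutative symmetric functions and skewing operators \cite{Hw22,Hw23}.

The paper is arranged as follows. Section~\ref{sec:background} fixes notation and states the geometric facts we assume. The linear relations are proved in Section~\ref{sec:relations}, their triangularity in Section~\ref{sec:triangular}, and the inductive formula in Section~\ref{sec:inductive}.

\section{Background and notation}\label{sec:background}

\subsection{Hessenberg data}
Fix a \textbf{Hessenberg function} $h$, that is, a nondecreasing map from $[n]=\{1,\dots,n\}$ to itself with $h(a)\ge a$ for all $a$. Given a diagonal matrix $\mathsf S$ with distinct eigenvalues, the variety $\Hess$ consists of the complete flags $V_\bullet$ in $\C^n$ with $\mathsf SV_a\subseteq V_{h(a)}$ for all $a$. Cohomology has complex coefficients.

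The graph $\Gamma_h$ has vertex set $[n]$, and its \textbf{edges} are the pairs $\{a<b\}$ with $b\le h(a)$. A set of vertices is \textbf{independent} if it contains no edge. Thus
\begin{equation}\label{eq:independent}
\{a_1<\dots<a_m\}\text{ is independent}\iff a_{s+1}>h(a_s)\text{ for all }s<m.
\end{equation}
A \textbf{coloring} is a map $\kappa:[n]\to\Z_{>0}$, and it is \textbf{proper} if each color class $\kappa^{-1}(s)$ is independent. For a coloring, and in particular for a permutation, we put
\[
\inv_h(\kappa):=\{\text{edges }\{a<b\}\mid \kappa(a)>\kappa(b)\}.
\]

We identify the set $\Delta$ of simple roots with $[n-1]$. For $w\in\Symm_n$ let
\begin{align*}
\Des_R(w)&:=\{j\in\Delta\mid w(j)>w(j+1)\},\\
\Des_L(w)&:=\{j\in\Delta\mid w^{-1}(j)>w^{-1}(j+1)\},\\
\Des_h(w)&:=\{j\in\Delta\mid w^{-1}(j)>h(w^{-1}(j+1))\}.
\end{align*}
In the root notation of \cite{HP}, the condition $j\in\Des_h(w)$ reads $w^{-1}(\alpha_j)\in I_h$, and its negation reads $w^{-1}(\alpha_j)\in\Phi_h$.

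\subsection{The dot action}
Let $R=\C[t_1,\dots,t_n]$ with $\deg t_j=1$, and let $\Symm_n$ act on $R$ by $u(t_j)=t_{u(j)}$. To a permutation $w$ and an edge $\{a<b\}$ we attach a transposition and a linear form,
\begin{equation}\label{eq:rbeta}
r=\bigl(w(a)\ \,w(b)\bigr)\quad\text{and}\quad\beta=t_{w(a)}-t_{w(b)}.
\end{equation}
The permutation $rw$ is obtained from $w$ by exchanging the entries in positions $a$ and $b$. We have $r(\beta)=-\beta$, and $r(p)\equiv p\pmod\beta$ for all $p\in R$.

For $U\subseteq\Symm_n$, let $\HH(U)$ be the graded $R$-module of functions $f:U\to R$ such that
\begin{equation}\label{eq:gkm}
f(w)\equiv f(rw)\pmod\beta
\end{equation}
for every $w\in U$ and every edge for which $rw\in U$. Let $\Hbar(U):=\HH(U)/(t_1,\dots,t_n)\HH(U)$, and write $\bar f$ for the class of $f$. If $U$ is stable under left multiplication by a subgroup of $\Symm_n$, then that subgroup acts on $\HH(U)$ and on $\Hbar(U)$ by
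\begin{equation}\label{eq:dot}
(u\cdot f)(w):=u\bigl(f(u^{-1}w)\bigr).
\end{equation}

The following statement is all that we take from geometry. Its first part is the presentation through which the dot action is defined, and its second part does not involve the action.

\begin{theorem}\label{thm:input}
Let $h$ be a Hessenberg function.
\begin{enumerate}
\item \textup{(Goresky--Kottwitz--MacPherson \cite{GKM}, Tymoczko \cite{Tym08})} The graded $R$-module $\HH(\Symm_n)$ is free, and $H^{2i}(\Hess)$ is the degree $i$ part of $\Hbar(\Symm_n)$. The dot action is, by definition, the action~\eqref{eq:dot}.
\item \textup{(De Mari--Procesi--Shayman \cite{DPS})} The dimension of $H^{2i}(\Hess)$ is the number of $w\in\Symm_n$ with $|\inv_h(w)|=i$.
\end{enumerate}
\end{theorem}

\subsection{Partitions, Young subgroups and words}
For $K\subseteq\Delta$, the \textbf{Young subgroup} $\Symm_K$ is generated by the transpositions $(j\ \,j+1)$ with $j\in K$. Its orbits on $[n]$ are intervals, which we call the \textbf{blocks} of $K$ and number from left to right. Put
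\[
\Alt_K:=\sum_{u\in\Symm_K}\sgn(u)\,u .
\]
For a representation $V$ of $\Symm_K$, the image $\Alt_KV$ is the space of \textbf{alternating} vectors, those on which every $u\in\Symm_K$ acts by $\sgn(u)$. Its dimension is the multiplicity of the sign character, so it is additive in short exact sequences. Note that $\Alt_K$ kills any vector fixed by a transposition in $\Symm_K$.

For a partition $\lambda\vdash n$, let $J_\lambda\subseteq\Delta$ be the subset whose blocks have sizes $\lambda_1,\lambda_2,\dots$ in this order. Let $\lambda^\vee$ be the conjugate partition and put $\JJ_\lambda:=\Delta\setminus J_{\lambda^\vee}$. We write $\lambda[\ell]$ for $\lambda$ with its first $\ell$ columns erased.

A \textbf{word of content $\mu$} is a sequence $y=y_1\cdots y_n$ in which each letter $s$ occurs $\mu_s$ times, and its descent set is $\Des(y):=\{j\in\Delta\mid y_j>y_{j+1}\}$. Such a word encodes the tabloid which has $j$ in row $y_j$. These words therefore form a basis of $M^\mu$, on which $\Symm_n$ acts by permuting positions.

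\section{Linear equations for the multiplicities}\label{sec:relations}

In this section we prove the linear relations. They involve two families of sets of permutations, introduced in \cite{HP}.

\begin{definition}
For $J\subseteq\Delta$, $i\ge0$ and $\mu\vdash n$, let
\begin{align*}
\W_i(J,h)&:=\{w\in\Symm_n\mid \Des_h(w)=\Delta\setminus J\text{ and }|\inv_h(w)|=i\},\\
\D(J,J_\mu)&:=\{w\in\Symm_n\mid \Des_L(w)=\Delta\setminus J\text{ and }\Des_R(w)\subseteq\Delta\setminus J_\mu\}.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:relations}
For all $J\subseteq\Delta$ and $i\ge0$,
\begin{equation}\label{eq:relations}
|\W_i(J,h)|=\sum_{\mu\vdash n}c_{\mu,i}\,|\D(J,J_\mu)|.
\end{equation}
\end{theorem}

The ungraded relations of \cite{HP} are the sums of these over $i$. We first reduce the theorem to two counts of alternating vectors, and then carry out the counts.

\subsection{Proof of Theorem~\ref{thm:relations}}
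In both statements below, $K$ is an arbitrary subset of $\Delta$, and $\gamma_1,\gamma_2,\dots$ are the sizes of its blocks.

\begin{lemma}\label{lem:tabloid}
For $\mu\vdash n$ we have $\dim\Alt_KM^\mu=\sum_{J\subseteq\Delta\setminus K}|\D(J,J_\mu)|$.
\end{lemma}

\begin{proposition}\label{prop:main}
For $i\ge0$ we have $\dim\Alt_KH^{2i}(\Hess)=\sum_{J\subseteq\Delta\setminus K}|\W_i(J,h)|$. This is also the number of proper colorings $\kappa$ which use each color $s$ exactly $\gamma_s$ times and have $|\inv_h(\kappa)|=i$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
Apply $\dim\Alt_K$ to~\eqref{eq:decomp}. By Lemma~\ref{lem:tabloid} and Proposition~\ref{prop:main}, the two sides of~\eqref{eq:relations} have the same sum over the subsets $J$ of $\Delta\setminus K$. Since $K$ is arbitrary, \eqref{eq:relations} follows by induction on $|J|$.
\end{proof}

\subsection{Alternating vectors in a tabloid representation}
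Cut the one-line notation of $w$ into consecutive pieces of lengths $\mu_1,\mu_2,\dots$. The condition $\Des_R(w)\subseteq\Delta\setminus J_\mu$ says that each piece increases. Such permutations correspond bijectively to words $y$ of content $\mu$, where $y_j$ is the number of the piece containing $j$. Moreover, $j+1$ stands to the left of $j$ in $w$ exactly when $y_j>y_{j+1}$. Hence
\begin{equation}\label{eq:words}
|\D(J,J_\mu)|=|\{\text{words $y$ of content $\mu$}\mid \Des(y)=\Delta\setminus J\}|.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:tabloid}]
Split the words of content $\mu$ into $\Symm_K$-orbits. If a letter is repeated within a block, each word of the orbit is fixed by a transposition in $\Symm_K$, and the orbit contributes nothing to $\Alt_KM^\mu$. Any other orbit is free, so it contributes one dimension, and it contains exactly one word which strictly decreases on every block. Thus $\dim\Alt_KM^\mu$ counts the words with $K\subseteq\Des(y)$, and~\eqref{eq:words} finishes the proof.
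\end{proof}

\subsection{Alternating vectors in cohomology}
For $w\in\Symm_n$, let $\kappa_w(a)$ be the number of the block of $K$ containing $w(a)$. The map $\Symm_Kw\mapsto\kappa_w$ is a bijection from the cosets of $\Symm_K$ to the colorings which use each color $s$ exactly $\gamma_s$ times. We order $\Symm_n$ by comparing the sequences $(\kappa_w(1),\dots,\kappa_w(n),w(1),\dots,w(n))$ lexicographically. Every coset is then an interval.

We need a basis which is triangular for this order. Such \textit{flow-up} bases are standard (see for example \cite{GZ,GP16}), and here they come from a dimension count. Put
\[
\pi_w:=\prod_{\{a<b\}\in\inv_h(w)}\bigl(t_{w(a)}-t_{w(b)}\bigr),
\]
and note that no two of its factors are proportional.

\begin{lemma}\label{lem:basis}
For each $w\in\Symm_n$ there is a homogeneous $\sigma_w\in\HH(\Symm_n)$ which vanishes at all permutations earlier than $w$ and has $\sigma_w(w)=\pi_w$. If $U$ is an initial segment of $\Symm_n$, the restrictions of the $\sigma_w$ with $w\in U$ form an $R$-basis of $\HH(U)$.
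\end{lemma}

\begin{proof}
If $\{a<b\}\in\inv_h(w)$, then $\kappa_w(a)\ge\kappa_w(b)$ and $w(a)>w(b)$, so exchanging the entries in positions $a$ and $b$ gives an earlier permutation. By~\eqref{eq:gkm},
\begin{equation}\label{eq:divides}
\text{if $f\in\HH(U)$ vanishes before $w\in U$, then $\pi_w$ divides $f(w)$.}
\end{equation}
Filter $\HH(\Symm_n)$ by the submodules of functions vanishing before $w$, as $w$ varies. By~\eqref{eq:divides}, evaluation at $w$ embeds the corresponding successive quotient in $\pi_wR$. By Theorem~\ref{thm:input}, the Hilbert series of $\HH(\Symm_n)$ is $\sum_wq^{|\inv_h(w)|}/(1-q)^n$, which is also that of $\bigoplus_w\pi_wR$. So every one of these embeddings is onto, and the $\sigma_w$ exist. The restrictions in question are linearly independent by triangularity. They span $\HH(U)$ because~\eqref{eq:divides} lets us clear the values of any $f$ one at a time, in order.
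\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $C$ be a coset, with coloring $\kappa$ and last element $v$. Then $v$ is the element of $C$ which decreases along every color class, or equivalently the only one with $K\subseteq\Des_L(v)$. By~\eqref{eq:independent}, $\kappa$ is proper if and only if $K\subseteq\Des_h(v)$. Since $\Des_h(w)\subseteq\Des_L(w)$ for all $w$, the permutations $w$ with $K\subseteq\Des_h(w)$ are precisely the last elements of the cosets whose coloring is proper. For such a coset,
\begin{equation}\label{eq:samedegree}
\inv_h(w)=\inv_h(\kappa)\quad\text{for all }w\in C.
\end{equation}
Hence the two counts in the proposition agree.

Now let $C$ be any coset, and let $U$ be the initial segment ending at $v$. From here on all functions are restricted to $U$; in particular, $\sigma_v$ is supported at the single point $v$. Both $U$ and $U\setminus C$ are $\Symm_K$-stable initial segments. By Lemma~\ref{lem:basis}, the $\sigma_w$ with $w\in C$ form an $R$-basis of the functions in $\HH(U)$ supported on $C$, and restriction gives an exact sequence of graded $\Symm_K$-representations
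\[
0\longrightarrow N\longrightarrow\Hbar(U)\longrightarrow\Hbar(U\setminus C)\longrightarrow0
\]
in which $N$ has basis $\{\bar\sigma_w\mid w\in C\}$. We add the cosets one at a time, ending at $\Hbar(\Symm_n)=H^*(\Hess)$. Since $\sigma_v$ has degree $|\inv_h(v)|$, it suffices to prove the following three claims.

\smallskip
\noindent\textit{Claim 1. The vector $\Alt_K\bar\sigma_v$ spans $\Alt_KN$.}
Each element of $\Alt_KN$ is the class of an alternating $f\in\HH(U)$ supported on $C$. Such a function is determined by $f(v)$, because $f(uv)=\sgn(u)\,u(f(v))$ for $u\in\Symm_K$. Take an edge in $\inv_h(v)$, and let $r$ and $\beta$ be attached to $v$ and this edge as in~\eqref{eq:rbeta}. Then $rv\in U$, so $f(v)\equiv f(rv)\pmod\beta$. If $r\notin\Symm_K$, then $f(rv)=0$. If $r\in\Symm_K$, then $f(rv)=-r(f(v))\equiv-f(v)\pmod\beta$. In both cases $\beta$ divides $f(v)$. Therefore $f(v)=p\,\pi_v$ for some $p\in R$. Comparing values at $v$ gives $f=\Alt_K(p\,\sigma_v)$, and so $\bar f=p(0)\Alt_K\bar\sigma_v$.

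\smallskip
\noindent\textit{Claim 2. If $\kappa$ is proper, then $\Alt_K\bar\sigma_v\ne0$.}
The function $\Alt_K\sigma_v$ is supported on $C$ and is nonzero at $v$, so it is a nontrivial $R$-linear combination of the $\sigma_w$ with $w\in C$. By~\eqref{eq:samedegree} all of these have the same degree as $\sigma_v$. The coefficients are therefore constants, and the class of the combination in $N$ is nonzero.

\smallskip
\noindent\textit{Claim 3. If $\kappa$ is not proper, then $\Alt_K\bar\sigma_v=0$.}
Take an edge whose ends have the same color, and let $r$ and $\beta$ be attached to $v$ and this edge. Then $r\in\Symm_K$, and $\beta$ divides $\pi_v$ because $v$ decreases along color classes. Consider the left divided difference (compare \cite{Tym08b})
\[
g:=(\sigma_v-r\cdot\sigma_v)/\beta .
\]
Its values are polynomials, namely $\pi_v/\beta$ at $v$, $r(\pi_v/\beta)$ at $rv$, and $0$ elsewhere. We check that $g\in\HH(U)$. A congruence~\eqref{eq:gkm} whose modulus is not $\pm\beta$ holds for $\beta g$, and hence for $g$. A congruence whose modulus is $\pm\beta$ compares the values at some $w$ and $rw$, and it holds because $g(rw)=r(g(w))$. Thus $\sigma_v-r\cdot\sigma_v\in\beta\,\HH(U)$. So $\bar\sigma_v$ is fixed by the transposition $r$, and $\Alt_K$ kills it.
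\end{proof}

\begin{example}\label{ex:path}
Let $h=(2,3,3)$, so that $\Gamma_h$ has edges $\{1,2\}$ and $\{2,3\}$, and let $K=\{1\}$. The cosets, in order, are $\{123,213\}$, $\{132,231\}$ and $\{312,321\}$, with colorings $112$, $121$ and $211$. Only $121$ is proper, and it inverts one edge. So the $(-1)$-eigenspace of $(1\ 2)$ on $H^*(\Hess)$ is a line in $H^2$.
\end{example}

\subsection{The matrix equation}
Put $A(\lambda,\mu):=|\D(\JJ_\lambda,J_\mu)|$. Taking $J=\JJ_\lambda$ in Theorem~\ref{thm:relations} gives a square system.

\begin{corollary}\label{cor:matrix}
Let $A=(A(\lambda,\mu))_{\lambda,\mu\vdash n}$. For each $i\ge0$, the column vectors $X_i=(c_{\mu,i})_{\mu\vdash n}$ and $W_i=(|\W_i(\JJ_\lambda,h)|)_{\lambda\vdash n}$ satisfy $AX_i=W_i$.
\end{corollary}

\section{Upper-triangularity of $A$}\label{sec:triangular}

We now show that the system of Corollary~\ref{cor:matrix} determines the multiplicities. Write $\mu\unlhd\lambda$ for the \textbf{dominance order}, defined by $\mu_1+\dots+\mu_m\le\lambda_1+\dots+\lambda_m$ for all $m$. The total order used in \cite{HP} is given by $\lambda\preceq\mu$ if $\lambda^\vee\le_{\mathrm{lex}}\mu^\vee$. Conjugation reverses dominance, and the lexicographic order refines dominance \cite[Chapter I, \S1]{Mac}, so $\mu\unlhd\lambda$ implies $\lambda\preceq\mu$.

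\begin{theorem}\label{thm:triangular}
We have $A(\lambda,\mu)=0$ unless $\mu\unlhd\lambda$, and $A(\lambda,\lambda)=1$. In particular, $A$ is upper unitriangular with respect to $\preceq$.
\end{theorem}

\begin{proof}
By~\eqref{eq:words}, $A(\lambda,\mu)$ counts the words of content $\mu$ whose maximal strictly decreasing runs have lengths $\lambda_1^\vee,\lambda_2^\vee,\dots$ in this order. The letters of a run are distinct, so the $s$th run has at most $\min(m,\lambda_s^\vee)$ letters in $[m]$. If such a word exists, then for every $m$,
\[
\mu_1+\dots+\mu_m\le\sum_s\min(m,\lambda^\vee_s)=\lambda_1+\dots+\lambda_m .
\]
If $\mu=\lambda$, every one of these bounds is attained, and taking $m=\lambda_s^\vee$ shows that the $s$th run is $\lambda_s^\vee,\dots,2,1$. Conversely, the concatenation of these runs has content $\lambda$, and they are its maximal runs because each ends in $1$.
\end{proof}

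\begin{example}
Continue Example~\ref{ex:path} with $i=1$. The permutations with $|\inv_h(w)|=1$ are $132$, $213$, $231$ and $312$, for which $\Des_h(w)$ is $\emptyset$, $\emptyset$, $\{1\}$ and $\{2\}$ respectively. In the order $(3)\prec(2,1)\prec(1,1,1)$ the system is
\[
\begin{bmatrix}1&1&1\\0&1&2\\0&0&1\end{bmatrix}X_1=\begin{bmatrix}2\\1\\0\end{bmatrix},
\]
and so $H^2(\Hess)=M^{(3)}+M^{(2,1)}$.
\end{example}

\begin{remark}\label{rem:A}
The same words explain the recursion of \cite[Proposition 4.1]{HP}. Suppose that $\lambda$ has $k$ parts and $\mu$ has at most $k$ parts. The first $\lambda_k$ runs have length $k$ and letters in $[k]$, so each of them is $k,\dots,2,1$. Hence $A(\lambda,\mu)=0$ if $\mu_k<\lambda_k$. Otherwise, for $0\le\ell\le\lambda_k$, erasing the first $\ell$ runs is a bijection which shows that $A(\lambda,\mu)=A(\lambda[\ell],\mu[\ell])$.
\end{remark}

\section{An inductive formula for the multiplicities attached to maximal sink sets}\label{sec:inductive}

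Let $\SK_m(\Gamma_h)$ be the collection of independent sets of size $m$, and let $k$ be the largest size of an independent set. (This number is written $ht(I_h)+1$ in \cite{HP}; see \cite[Proposition 5.8]{HP19}.) For an independent set $T$, let $\deg_h(T)$ be the number of edges $\{a<b\}$ with $b\in T$.

If $a_1<a_2<\cdots$ are the vertices outside $T$, then $h[T](j):=\max\{l\mid a_l\le h(a_j)\}$ is a Hessenberg function. Its graph is $\Gamma_h-T$ with the vertices renumbered in order. We denote its multiplicities~\eqref{eq:decomp} by $c^T_{\nu,i}$. These are zero for $i<0$, and if $T=[n]$ the only nonzero one is $c^T_{\emptyset,0}=1$.

\begin{remark}
In \cite{HP}, the degree of $T$ is defined as the least number of edges directed upward (toward the larger end) in an acyclic orientation with sink set $T$. For $T\in\SK_k(\Gamma_h)$ the two definitions agree. Indeed, the edges counted by $\deg_h(T)$ must be directed upward. If all others are directed downward, every vertex of $T$ is a sink. There is no cycle, since a cycle would avoid $T$ and so use only downward edges. There is no further sink, since the sinks form an independent set.
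\end{remark}

\begin{theorem}\label{thm:inductive}
Let $\mu\vdash n$ and $i\ge0$. If $\mu$ has more than $k$ parts, then $c_{\mu,i}=0$. If $\mu$ has exactly $k$ parts, then
\[
c_{\mu,i}=\sum_{T\in\SK_k(\Gamma_h)}c^T_{\mu[1],\,i-\deg_h(T)} .
\]
\end{theorem}

\begin{proof}
Let $K$ have block sizes $\gamma_1,\gamma_2,\dots$. By the proof of Lemma~\ref{lem:tabloid}, $\dim\Alt_KM^\mu$ is the number of ways to assign $\mu_s$ distinct blocks to each letter $s$ so that the $j$th block is used $\gamma_j$ times for every $j$. This is the coefficient of $x_1^{\gamma_1}x_2^{\gamma_2}\cdots$ in the elementary symmetric function $e_\mu(x)$. With $c_\mu(q):=\sum_ic_{\mu,i}q^i$, Proposition~\ref{prop:main} therefore gives
\begin{equation}\label{eq:SW}
\sum_{\mu\vdash n}c_\mu(q)\,e_\mu(x)=\sum_{\kappa\text{ proper}}q^{|\inv_h(\kappa)|}\,x_{\kappa(1)}\cdots x_{\kappa(n)} .
\end{equation}
(Monomials which skip some variables are covered too, since on both sides a coefficient depends only on the sequence of nonzero exponents.)

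Let $m\ge k$ be the least integer such that $c_\mu(q)=0$ whenever $\mu$ has more than $m$ parts. We compare the coefficients of $x_1^m$ in~\eqref{eq:SW}, writing $x'=(x_2,x_3,\dots)$. Since $e_d(x)=e_d(x')+x_1e_{d-1}(x')$, the degree of $e_\mu(x)$ in $x_1$ is the number of parts of $\mu$, and its leading coefficient is $e_{\mu[1]}(x')$. A proper coloring consists of an independent set $T=\kappa^{-1}(1)$ and a proper coloring of $\Gamma_h-T$ by the colors $2,3,\dots$, and exactly $\deg_h(T)$ edges of $\inv_h(\kappa)$ meet $T$. Applying~\eqref{eq:SW} to each $h[T]$, we obtain
\[
\sum_{\mu\text{ with $m$ parts}}c_\mu(q)\,e_{\mu[1]}(x')=\sum_{T\in\SK_m(\Gamma_h)}q^{\deg_h(T)}\sum_{\nu\vdash n-m}c^T_\nu(q)\,e_\nu(x').
\]
The partitions $\mu[1]$ on the left are distinct, and the $e_\nu(x')$ are linearly independent. If $m>k$, the left side would be nonzero by the minimality of $m$, while the right side would be an empty sum. So $m=k$, and the formula follows by taking the coefficient of $q^ie_{\mu[1]}(x')$.
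\end{proof}

\begin{remark}\label{rem:W}
Deleting $T$ also gives the recursion for $W_i$ in \cite[Section 5]{HP}. Let $\lambda$ have $m$ parts. If $w\in\W_i(\JJ_\lambda,h)$, then $[m-1]\subseteq\Des_h(w)$, so by~\eqref{eq:independent} the entries $m,\dots,2,1$ occupy, in this order, the positions of some $T\in\SK_m(\Gamma_h)$. This is the sink set decomposition. Now suppose $m=k$ and fix $T$. Erasing these entries and subtracting $k$ from the others is a bijection $w\mapsto w'$ from the permutations with $k,\dots,2,1$ in the positions $T$ onto $\Symm_{n-k}$. It satisfies
\[
|\inv_h(w)|=\deg_h(T)+|\inv_{h[T]}(w')|\quad\text{and}\quad\Des_h(w)=[k-1]\cup\bigl(k+\Des_{h[T]}(w')\bigr),
\]
where $k\notin\Des_h(w)$ because no independent set has size $k+1$. It therefore maps the part of $\W_i(\JJ_\lambda,h)$ indexed by $T$ bijectively onto $\W_{i-\deg_h(T)}(\JJ_{\lambda[1]},h[T])$.
\end{remark}

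\begin{thebibliography}{99}

\bibitem{AN} A.~Abreu and A.~Nigro, \emph{Chromatic symmetric functions from the modular law}, J. Combin. Theory Ser. A \textbf{180} (2021), 105407.

\bibitem{BC} P.~Brosnan and T.~Y. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. \textbf{329} (2018), 955--1001.

\bibitem{DPS} F.~De Mari, C.~Procesi and M.~A. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992), 529--534.

\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

\bibitem{GP16} M.~Guay-Paquet, \emph{A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra}, arXiv:1601.05498.

\bibitem{GP25} M.~Guay-Paquet, \emph{Divided difference operators for Hessenberg representations}, arXiv:2507.05614.

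\bibitem{GZ} V.~Guillemin and C.~Zara, \emph{The existence of generating families for the cohomology ring of a graph}, Adv. Math. \textbf{174} (2003), 115--153.

\bibitem{HP19} M.~Harada and M.~Precup, \emph{The cohomology of abelian Hessenberg varieties and the Stanley--Stembridge conjecture}, Algebr. Comb. \textbf{2} (2019), 1059--1108.

\bibitem{HP} M.~Harada and M.~Precup, \emph{Upper-triangular linear relations on multiplicities and the Stanley--Stembridge conjecture}, Electron. J. Combin. \textbf{29} (2022), no.~3, P3.16. Statement numbers refer to arXiv:1812.09503.

\bibitem{Hik} T.~Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem{HMS} T.~Horiguchi, M.~Masuda and T.~Sato, \emph{Modular law through GKM theory}, arXiv:2310.16235.

\bibitem{Hw22} B.-H. Hwang, \emph{Chromatic quasisymmetric functions and noncommutative $P$-symmetric functions}, arXiv:2208.09857.

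\bibitem{Hw23} B.-H. Hwang, \emph{Noncommutative symmetric functions and skewing operators}, arXiv:2305.08132.

\bibitem{KL} Y.-H. Kiem and D.~Lee, \emph{Birational geometry of generalized Hessenberg varieties and the generalized Shareshian--Wachs conjecture}, J. Combin. Theory Ser. A \textbf{206} (2024), 105884.

\bibitem{LPS} H.-C. Liao, M.~Precup and J.~Shareshian, \emph{Restrictions of the dot action representation}, arXiv:2610.04110.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{McN} P.~R.~W. McNamara, \emph{Necessary conditions for Schur-positivity}, J. Algebraic Combin. \textbf{28} (2008), 495--507.

\bibitem{OAI} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pre} M.~Precup, \emph{The Betti numbers of regular Hessenberg varieties are palindromic}, Transform. Groups \textbf{23} (2018), 491--499.

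\bibitem{PS} M.~Precup and E.~Sommers, \emph{Perverse sheaves, nilpotent Hessenberg varieties, and the modular law}, arXiv:2201.13346.

\bibitem{SW} J.~Shareshian and M.~L. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. \textbf{295} (2016), 497--551.

\bibitem{Tym08} J.~S. Tymoczko, \emph{Permutation actions on equivariant cohomology of flag varieties}, in Toric topology, Contemp. Math. \textbf{460}, Amer. Math. Soc., 2008, 365--384.

\bibitem{Tym08b} J.~S. Tymoczko, \emph{Permutation representations on Schubert varieties}, Amer. J. Math. \textbf{130} (2008), 1171--1194.

\end{thebibliography}

\end{document}
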